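\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[On the continued fractions of $T$-numbers and $U$-numbers]
{On the continued fractions of $T$-numbers\\ and of $U$-numbers of
higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mahler's class $T$ and each class $U_m$ with $m\ge 2$
contain real numbers whose partial quotients grow as slowly as one
wishes and are almost all equal to $1$. The exponents $w_n$ of such a
number can be prescribed for all $n\ge2$, provided that they are
non-decreasing and at least $20n^5$. If only finitely many finite
exponents are prescribed, the partial quotients can be kept bounded.
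The proof relies on a family of algebraic numbers of arbitrary degree
whose continued fraction expansions are known far beyond the
logarithm of their heights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $H(P)$ denote the largest absolute value of the coefficients of a
polynomial $P$. In \cite{Mb}, K.~Mahler attached to each real number
$\xi$ and each integer $n\ge1$ the supremum $w_n(\xi)$ of the
exponents $w$ for which
\[
 0<|P(\xi)|\le H(P)^{-w}
\]
holds for infinitely many $P\in\bZ[T]$ of degree at most $n$. A
transcendental number $\xi$ is an \emph{$S$-number} if $w_n(\xi)/n$ is
bounded, and a \emph{$T$-number} if these ratios are finite but
unbounded. It is a \emph{$U_m$-number} if $m$ is the least integer with
$w_m(\xi)=\infty$. The existence of $U_m$-numbers is due to
W.~J.~LeVeque \cite{Le}, and that of $T$-numbers to W.~M.~Schmidt
\cite{Sc}.

A.~Baker \cite{Ba} compared this classification with the size of the
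partial quotients. Using quadratic approximations, he constructed
$U$-numbers whose partial quotients are bounded. More recently,
B.~Adamczewski and Y.~Bugeaud showed that many continued fractions with
repetitive or symmetric patterns represent $S$-, $T$- or $U_2$-numbers
\cite{ABa,Bub}. They also proved in \cite{ABb} that the extremal
numbers of D.~Roy \cite{Ro}, among which are the Fibonacci continued
fractions, are $S$- or $T$-numbers. Roy and \'E.~Villani \cite{RV}
developed algebraic tools with a view to refining that measure.

These results lead to the question of how small and how regular the
partial quotients of a $T$-number, or of a $U_m$-number with $m\ge3$,
can be. The constructions of Schmidt, of R.~C.~Baker \cite{RCB} and of
their successors (see \cite[Chap.~7]{Bua}) bound a partial quotient
only by a power of the denominator of the preceding convergent. The
difficulty is that such a number has a very long initial segment of its
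expansion in common with algebraic numbers of degree at least three,
and very little is known about the expansions of these.

We prove here that, for any function $\psi$ tending to infinity, each
of these classes contains a number $\xi=[0;a_1,a_2,\dots]$ with
\[
 a_k\le \psi(k)\quad\text{for all large $k$.}
\]
Moreover $a_k\le4$ for each odd $k$ and, for large $N$, we have
$a_k=1$ for all but at most $\psi(N)$ indices $k$ between $N$ and $2N$.
We can also prescribe all the exponents $w_n(\xi)$ with $n\ge2$, as
long as they are non-decreasing and at least $20n^5$ (Theorem
\ref{thm:main}). Thus no unbounded rate of growth is forced upon the
partial quotients by membership in one of these classes. We do not
settle whether the partial quotients can be bounded. To our knowledge,
this remains open.

The construction occupies Section \ref{sec:constr}. As in Schmidt's
work, $\xi$ is a limit of algebraic numbers among which each degree
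occurs infinitely often. In Section \ref{sec:bounded}, we obtain
bounded partial quotients when finitely many exponents are prescribed.
Both sections depend on two results stated at the beginning of Section
\ref{sec:constr} and proved in Section \ref{sec:binomial}. The first
combines Euler's continued fraction for the binomial function with the
identity behind the folding lemma of M.~Mend\`es France \cite{MF} (see
also \cite{PS}). The second is a standard consequence of Mahler's
approximations to binomial functions \cite{Ma}. In Section
\ref{sec:applic}, we record what the first result says about algebraic
numbers themselves.

\section{Numbers with prescribed exponents}
\label{sec:constr}

\subsection{A family of algebraic numbers}
\label{subsec:family}
We write $F_0=0$, $F_1=F_2=1,\dots$ for the Fibonacci numbers, and
$1^\ell$ for a string of $\ell$ ones. Fix integers $m\ge2$ and $J\ge1$.
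We define rational numbers $e_0,\dots,e_J$ by
\[
 e_0=1 \et e_{j-1}e_j=(j^2m^2-1)^{-1}\quad (1\le j\le J),
\]
and we put
\begin{equation}
 \label{def:C}
 C=2\prod_{j=1}^J(j^2m^2-1)
 \et
 C_j=(2j+1)\,m\,Ce_j\quad (0\le j\le J).
\end{equation}
Each $e_j$ is a product of the numbers $(i^2m^2-1)^{\pm1}$ with
$1\le i\le j$. So $Ce_j$ is a positive even integer, and $C_j$ is an
integer with $C_j\ge4$. For each even integer $\ell\ge0$, we then set
\begin{equation}
 \label{def:eta}
 \begin{gathered}
 q=F_{\ell+3},\qquad r=F_{\ell+1},\qquad t=Cq,\\
 \theta=\Big(\frac{t+1}{t-1}\Big)^{1/m},\qquad
 \eta=\frac1q\Big(\frac{\theta+1}{\theta-1}-r\Big).
 \end{gathered}
\end{equation}
The proofs of the next two statements are deferred to Section
\ref{sec:binomial}.

\begin{theorem}
 \label{thm:cf}
The number $\eta$ is algebraic of degree $m$. Its continued fraction
expansion begins with the $J$ blocks
\[
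 (C_0-1,\,1^\ell,\,2),\quad (C_1-1,\,1^\ell,\,2),\quad\dots,\quad
 (C_{J-1}-1,\,1^\ell,\,2),
\]
the first entry $C_0-1$ being the integer part of $\eta$.
\end{theorem}

The essential feature of this expansion is that the integers $C_j$ do
not depend on $\ell$.

\begin{proposition}
 \label{prop:measure}
Let $m\ge2$, $n\ge1$ and $K\ge1$ be integers. There exists $c>0$ such
that, for each sufficiently large integer $t$, the number
$\theta=((t+1)/(t-1))^{1/m}$ satisfies
\[
 |P(\theta)|\ge c\,\big(t^3H(P)\big)^{-n}
\]
for all $P\in\bZ[T]$ with $\deg P\le n$, $H(P)\le t^K$ and
$P(\theta)\neq0$.
\end{proposition}

\subsection{Admissible words}
\label{subsec:words}
A \emph{word} is a finite non-empty sequence $U=(a_1,\dots,a_h)$ of
positive integers. We write $|U|=h$ for its length and $D(U)$ for the
denominator of $[0;U]$. We recall that
\begin{equation}
 \label{continuants}
 D(U)\ge F_{|U|+1}
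 \et
 D(U)D(V)\le D(UV)\le 2D(U)D(V).
\end{equation}
If $p^*/X^*$ and $p/X$ are the last two convergents of $[0;U]$, then
$X=D(U)$ and $[0;U,x]=(px+p^*)/(Xx+X^*)$. We use this formula for
complex $x$ as well. It gives
\begin{equation}
 \label{difference}
 \big|[0;U,x]-[0;U,y]\big|=\frac{|x-y|}{|Xx+X^*|\,|Xy+X^*|}.
\end{equation}

We say that $U$ is \emph{admissible} if $h$ is odd, $a_h\ge3$, and
$a_k\le4$ for each odd $k$. In that case we have $X^*\le X/3$.

Given $m$, $J$ and an admissible word $U$ with $D(U)=X$, we choose the
least even integer $\ell\ge0$ with $F_{\ell+3}\ge X$. In the notation
\eqref{def:eta}, we then have $X\le q\le3X$. We put
\[
 \alpha=[0;U,\eta]\in(0,1),
\]
and denote by $Q$ the minimal polynomial of $\alpha$ over $\bZ$. It has
degree $m$.

\begin{lemma}
 \label{lemma:alpha}
If $X$ is sufficiently large in terms of $m$ and $J$, the following
assertions hold, with implied constants depending only on $m$ and $J$.
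\begin{itemize}
\item[(i)] We have $\alpha=(a\theta+b)/(c\theta+d)$ for integers
 $a,b,c,d$ of absolute value $\ll X^2$, with $ad\neq bc$ and
 $|c\theta+d|\ll X$.
\item[(ii)] Each root $\alpha'\neq\alpha$ of $Q$ satisfies
 $|\alpha-\alpha'|\asymp X^{-2}$.
\item[(iii)] The leading coefficient $A$ of $Q$ satisfies
 $|A|\asymp H(Q)$, and $X^m\ll H(Q)\ll X^{2m+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem \ref{thm:cf} gives $3\le\eta\le C_0$. We substitute
\[
 \eta=\frac{(1-r)\theta+(1+r)}{q(\theta-1)}
\]
into $\alpha=(p\eta+p^*)/(X\eta+X^*)$. This yields a representation of
$\alpha$ with coefficients $\ll Xq$, with $ad-bc=\pm2q$, and with
$c\theta+d=q(\theta-1)(X\eta+X^*)$. As $0<\theta-1\le2/(t-1)$, assertion
(i) follows.

The other conjugates of $\theta$ are the numbers $\zeta\theta$ with
$\zeta^m=1$ and $\zeta\ne1$. When $X\to\infty$, we have $\theta\to1$, so
$(\zeta\theta+1)/(\zeta\theta-1)$ remains bounded. The corresponding
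conjugate $\eta'$ of $\eta$ therefore has the same limit as $-r/q$,
namely $-(3-\sqrt5)/2<-0.38$. Since $0\le X^*/X\le1/3$, we get
$|X\eta'+X^*|\asymp X$ and $|\eta-\eta'|\asymp1$. Now (ii) follows from
\eqref{difference}.

By (ii), the roots of $Q$ are bounded, so that $|A|\asymp H(Q)$, and
their mutual distances are $\ll X^{-2}$. The discriminant of $Q$ is a
non-zero integer. Hence $1\ll |A|^{2m-2}X^{-2m(m-1)}$, which gives
$H(Q)\gg X^m$. Finally, $Q$ divides the non-zero polynomial
\[
 (t-1)(dT-b)^m-(t+1)(a-cT)^m,
\]
whose height is $\ll X^{2m+1}$.
\end{proof}

\subsection{Extension of a word}
\label{subsec:step}
We follow the expansion of $\alpha$ up to a suitable point and then
depart from it.

\begin{lemma}
 \label{lemma:step}
Let $m,s\ge2$ be integers and let $w\ge20m^5$ be a real number. There
exists $B=B(m,w,s)\ge1$ with the following property. For each
admissible word $U$ with $X=D(U)\ge B$, there are an algebraic number
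$\alpha\in(0,1)$ of degree $m$, with minimal polynomial $Q$, and an
admissible word $U'$ extending $U$, with $X'=D(U')$, such that:
\begin{itemize}
\item[(i)] $|U'|\ge2|U|$, the new letters are at most $B$, and at most
 $B$ of them differ from $1$;
\item[(ii)] $X'\ge X^{w/2}$ and $H(Q)\ge X$;
\item[(iii)] each irrational number $\xi=[0;U',\dots]$ satisfies
 \[
 |\xi-\alpha|\le 9(X')^{-2}
 \et
 B^{-1}H(Q)^{-w}\le|Q(\xi)|\le B\,H(Q)^{-w};
 \]
\item[(iv)] if $2\le n\le s$, and if $P\in\bZ[T]$ has $\deg P\le n$,
 $H(P)\le X'$ and $P(\alpha)\ne0$, then
 $|P(\alpha)|\ge H(P)^{-n}X^{1-5n^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $J=\lceil(2m+1)(w+1)\rceil$ and define $\ell$, $\alpha$ and $Q$ as in
\S\ref{subsec:words}. The implied constants below depend only on $m$,
$w$ and $s$, and $X$ is assumed to be large in terms of these. Define
$Y>0$ by
\[
 Y^2=H(Q)^{w+1}X^{2-2m}.
\]
Since $m(w+1)+2-2m\ge2w$, Lemma \ref{lemma:alpha}(iii) gives
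\begin{equation}
 \label{bounds:Y}
 X^w\ll Y\ll X^{J/2}.
\end{equation}

The expansion of $\alpha$ begins with $U$ followed by the $J$ blocks of
Theorem \ref{thm:cf}. These blocks have even length, so the letters
$C_j-1$ occupy even positions. We have $D(1^\ell,2)=q$, and so, by
\eqref{continuants}, each block multiplies the denominator by a factor
which is at least $X$ and is $\ll X$. In view of \eqref{bounds:Y}, the
denominator is less than $Y$ after two blocks and greater than $Y$ after
$J$ blocks.

Let $V$ be the shortest prefix of odd length of this expansion with
$D(V)\ge Y$. It ends within the $J$ blocks, whose letters are $\ll1$.
Therefore $D(V)\asymp Y$, and the last letter $v$ of $V$ is $1$ or $2$.
Let $U'$ be the word obtained by replacing that letter with $v+2$. It is
admissible and $X'\asymp Y$. This gives (ii). As
$F_{\ell+3}\ge X\ge F_{|U|+1}$, we have $\ell\ge|U|-2$ and so
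$|U'|\ge|U|+2(\ell+2)\ge2|U|$. At most $2J+1$ of the new letters differ
from $1$. This proves (i).

Let $u^*\le u$ be the last two denominators of the word $V$ deprived of
its last letter, so that $X'=(v+2)u+u^*$. The complete quotients $x$ of
$\xi$ and $y$ of $\alpha$ that follow this word satisfy $v+2<x<v+3$ and
$v<y<v+1$. Thus
\[
 1<x-y<3,\qquad X'\le ux+u^*\le2X',\qquad X'/3\le uy+u^*\le X',
\]
and \eqref{difference} shows that $(X')^2|\xi-\alpha|$ lies between
$1/2$ and $9$. In particular $|\xi-\alpha|=o(X^{-2})$. Factoring $Q$ and
using Lemma \ref{lemma:alpha}, we find
\[
 |Q(\xi)|\asymp H(Q)\,Y^{-2}X^{-2(m-1)}=H(Q)^{-w}.
\]
This proves (iii).

Finally, let $P$ be as in (iv). In the notation of Lemma
\ref{lemma:alpha}(i), put
\[
 \tilde P(T)=(cT+d)^nP\Big(\frac{aT+b}{cT+d}\Big)\in\bZ[T].
\]
Then $\tilde P(\theta)\neq0$ and
$H(\tilde P)\ll X^{2n}H(P)\ll X^{2s+J}$. Since $X\le t\ll X$,
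Proposition \ref{prop:measure} applies with $K=2s+J+1$ and gives
\[
 |P(\alpha)|\gg X^{-n}\big(X^{2n+3}H(P)\big)^{-n}
 =H(P)^{-n}X^{-2n^2-4n}.
\]
As $2n^2+4n\le5n^2-2$, assertion (iv) follows.
\end{proof}

Note that the lemma remains true when $B$ is increased. We refer to the
passage from $U$ to $U'$ as a \emph{step of type $(m,w,s)$}.

\subsection{A sequence of steps}
\label{subsec:cycles}
From now on, we fix a real-valued function $\psi$ on the positive
integers which tends to infinity, and a non-decreasing sequence
$(W_n)_{n\ge2}$ with
\begin{equation}
 \label{hyp:W}
 20n^5\le W_n\le\infty\qquad(n\ge2).
\end{equation}
For $2\le m\le s$, we put $W_{m,s}=W_m$ if $W_m$ is finite, and
$W_{m,s}=20s^5$ otherwise. A \emph{cycle of level $s$} consists in
performing, for $m=2,\dots,s$ in turn,
\begin{itemize}
\item an \emph{auxiliary step}, of type $(s+1,\,20(s+1)^5,\,s)$, and then
\item a \emph{main step}, of type $(m,\,W_{m,s},\,s)$.
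\end{itemize}
Let $B_s$ be the largest of the constants $B$ attached to the steps of
such a cycle.

We start from an admissible word $U_1=(1,\dots,1,3)$ with
$D(U_1)\ge B_2$ and apply a cycle of level $2$. Suppose that a cycle of
level $s$ has just produced a word $U$. If
\begin{equation}
 \label{cond:level}
 D(U)\ge B_{s+1}^{\,s+1}
 \et
 \psi(N)\ge2B_{s+1}\quad\text{for each $N\ge|U|/2$},
\end{equation}
we continue with a cycle of level $s+1$. Otherwise we apply another
cycle of level $s$. Lengths and denominators tend to infinity, so each
level is left after finitely many cycles.

This process gives words $U_1,U_2,\dots$, each extending the preceding
one. They define an irrational number $\xi=[0;a_1,a_2,\dots]$. We put
$h_k=|U_k|$ and $X_k=D(U_k)$. We denote by $s_k$, $\alpha_k$ and $Q_k$
the level, the algebraic number and the polynomial of the step leading
from $U_k$ to $U_{k+1}$. That step is auxiliary when $k$ is odd. By
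\eqref{cond:level}, we have
\begin{equation}
 \label{negligible}
 \lim_{k\to\infty}s_k=\infty
 \et
 \lim_{k\to\infty}\frac{\log B_{s_k}}{\log X_k}=0.
\end{equation}

\begin{lemma}
 \label{lemma:digits}
We have $a_i\le4$ for each odd $i$, and $a_i\le\psi(i)$ for each
sufficiently large $i$. For each sufficiently large $N$, there are at
most $\psi(N)$ indices $i\in[N,2N]$ with $a_i\ne1$.
\end{lemma}

\begin{proof}
The first assertion holds because the words $U_k$ are admissible. If
$s_k\ge3$, then \eqref{cond:level} gives $\psi(N)\ge2B_{s_k}$ for each
$N\ge h_k/2$. So, for $h_k<i\le h_{k+1}$, we have
$a_i\le B_{s_k}\le\psi(i)$. Since $h_{k+1}\ge2h_k$, an interval $[N,2N]$
meets at most two of the intervals $(h_k,h_{k+1}]$. Each of those has
$h_k<2N$ and therefore, if $N$ is large, contains at most
$B_{s_k}\le\psi(N)/2$ indices $i$ with $a_i\ne1$.
\end{proof}

\subsection{Computation of the exponents}
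\label{subsec:exponents}
The main steps provide the required approximations. The auxiliary steps
serve to show that there are no better ones.

\begin{lemma}
 \label{lemma:exponents}
For each $n\ge2$, we have $w_n(\xi)=W_n$.
\end{lemma}

\begin{proof}
There are infinitely many main steps of degree $n$. Along these, Lemma
\ref{lemma:step} and \eqref{negligible} give $H(Q_k)\to\infty$ and
\[
 0<|Q_k(\xi)|=H(Q_k)^{-W_{n,s_k}+o(1)}.
\]
Thus $w_n(\xi)\ge W_n$. For the reverse inequality, we may assume that
$W_n$ is finite. Fix $\epsilon>0$. In bounded degree, the height is
multiplicative up to bounded factors. So it suffices to show that
\begin{equation}
 \label{goal}
 |P(\xi)|\ge H^{-W_n-\epsilon}
\end{equation}
for each irreducible $P\in\bZ[T]$ of degree at most $n$ and of
sufficiently large height $H=H(P)$.

Put $c=5n^2$, and choose $k_0$ such that $s_k\ge n$ and $X_k\ge9n^2+1$
for each $k\ge k_0$. Lemma \ref{lemma:step}(ii), applied to the
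auxiliary steps, gives
\begin{equation}
 \label{jump}
 X_{k+1}\ge X_k^{\,c}\quad\text{for each odd $k\ge k_0$.}
\end{equation}
Consequently, there is a least index $k\ge k_0$ for which
\begin{equation}
 \label{choice:k}
 X_{k+1}^2\ge H^{n+1}X_k^{\,c}.
\end{equation}
It satisfies $H\le X_{k+1}$, so it tends to infinity with $H$. We may
thus assume that $k\ge k_0+2$ and that $B_{s_k}\le X_k^\epsilon$.

Suppose first that $P(\alpha_k)=0$. Then $P=\pm Q_k$. Its degree $m$ is
at most $n\le s_k$, so the $k$-th step is a main step, with exponent
$W_m\le W_n$. As $H\ge X_k$, Lemma \ref{lemma:step}(iii) yields
\eqref{goal}.

Suppose now that $P(\alpha_k)\ne0$. Since $\xi$ and $\alpha_k$ lie in
$(0,1)$, Lemma \ref{lemma:step}(iii) and \eqref{choice:k} give
\[
 |P(\xi)-P(\alpha_k)|\le 9n^2HX_{k+1}^{-2}\le9n^2H^{-n}X_k^{-c}.
\]
On the other hand $|P(\alpha_k)|\ge H^{-n}X_k^{1-c}$, by Lemma
\ref{lemma:step}(iv). Hence
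\begin{equation}
 \label{lower}
 |P(\xi)|\ge H^{-n}X_k^{-c}.
\end{equation}
It remains to bound $X_k$. Let $j$ be the odd member of $\{k-2,k-1\}$.
The inequality \eqref{choice:k} fails at the index $j$, and so
\eqref{jump} gives $X_{j+1}^2<H^{n+1}X_{j+1}$. Thus
$X_{k-1}\le X_{j+1}<H^{n+1}$. It also fails at the index $k-1$, whence
$X_k^2<H^{(n+1)(c+1)}$. Substituting this into \eqref{lower}, we obtain
$|P(\xi)|\ge H^{-\kappa}$ with
\[
 \kappa=n+\frac{5n^2(5n^2+1)(n+1)}{2}.
\]
The ratio $\kappa/n^5$ decreases with $n$ and equals $632/32$ for $n=2$.
So $\kappa\le20n^5\le W_n$, and \eqref{goal} holds in this case too.
\end{proof}

\subsection{Conclusion}
\label{subsec:conclusion}
We may replace $\psi(k)$ by $\min\{\psi(k),k\}$ in the construction. The
denominators of the convergents grow at least exponentially, so this
ensures that $w_1(\xi)=1$. The number $\xi$ is transcendental because
its exponents $w_n(\xi)$ are unbounded. Lemmas \ref{lemma:digits} and
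\ref{lemma:exponents} therefore give our main result.

\begin{theorem}
 \label{thm:main}
Let $\psi$ be a real-valued function on the positive integers which
tends to infinity, and let $(W_n)_{n\ge2}$ be a non-decreasing sequence
with $20n^5\le W_n\le\infty$. There exists a transcendental number
$\xi=[0;a_1,a_2,\dots]$ with
\[
 w_1(\xi)=1 \et w_n(\xi)=W_n\quad\text{for each $n\ge2$,}
\]
whose partial quotients have the following properties:
\begin{itemize}
\item[(a)] $a_k\le\psi(k)$ for each sufficiently large $k$;
\item[(b)] $a_k\le4$ for each odd $k$;
\item[(c)] for each sufficiently large $N$, we have $a_k=1$ for all but
 at most $\psi(N)$ indices $k\in[N,2N]$.
\end{itemize}
\end{theorem}

We may take $W_n=20n^5$ for all $n$. We may also take this value for
$n<m$ and put $W_n=\infty$ for $n\ge m$. This gives:

\begin{corollary}
 \label{cor:classes}
For any $\psi$ as above, there exist a $T$-number and, for each $m\ge2$,
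a $U_m$-number with the properties {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{corollary}

In terms of rational approximation, the result reads as follows.

\begin{corollary}
Let $\varphi$ be a positive function on the positive integers which
tends to infinity. The class $T$ and each class $U_m$ with $m\ge2$
contain a real number $\xi$ such that
\[
 \Big|\xi-\frac pq\Big|\ge\frac1{q^2\varphi(q)}
\]
for all fractions $p/q$ with $q$ sufficiently large, and such that
$\xi-p/q\ge1/(6q^2)$ for all fractions $p/q<\xi$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:classes} with
$\psi(k)=\inf\{\varphi(q)\,;\,q\ge F_k\}-2$. By Legendre's theorem, we
need only consider fractions $p/q$ which are equal to a convergent
$p_k/q_k$ of $\xi$. For these, we have $q\ge q_k\ge F_{k+1}$ and
$|\xi-p/q|\ge(a_{k+1}+2)^{-1}q^{-2}$. The first assertion then follows
from (a). The second follows from (b), because the convergents smaller
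than $\xi$ are those of even index.
\end{proof}

\section{An analogous result for bounded partial quotients}
\label{sec:bounded}

The partial quotients in Section \ref{sec:constr} increase only when
the level does. Keeping the level fixed, we obtain badly approximable
numbers.

\begin{theorem}
Let $d\ge2$ be an integer and let $W_2\le\dots\le W_d$ be real numbers
with $W_n\ge20n^5$. There exists an irrational real number $\xi$ with
bounded partial quotients such that $w_n(\xi)=W_n$ for $n=2,\dots,d$.
Only $O(\log N)$ of its first $N$ partial quotients differ from $1$.
\end{theorem}

\begin{proof}
Start from an admissible word $U_1$ with $D(U_1)\ge B_d$, and apply
cycles of level $d$ indefinitely. The assertions on the partial
quotients follow from Lemma \ref{lemma:step}(i). Here $s_k=d$ for each
$k$, and the second limit in \eqref{negligible} still holds. The first
limit was used in the proof of Lemma \ref{lemma:exponents}, for finite
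$W_n$, only to ensure that $s_k\ge n$ for large $k$. That proof
therefore applies for $n=2,\dots,d$.
\end{proof}

In particular, there are badly approximable numbers with
$w_2(\xi)=640$ for which $w_3(\xi)$ takes any given real value at least
$4860$.

\section{Study of the binomial function}
\label{sec:binomial}

We now prove Theorem \ref{thm:cf} and Proposition \ref{prop:measure}.

\subsection{Euler's continued fraction}
Let $t\ge2$, and put $\theta=((t+1)/(t-1))^{1/m}$ and
$\beta=(\theta+1)/(\theta-1)$. We use the classical convergent expansion
\begin{equation}
 \label{euler}
 \frac{\beta}{m}
 =t-\cfrac{1-m^{-2}}{3t-\cfrac{4-m^{-2}}{5t-\cfrac{9-m^{-2}}{7t-\cdots}}}\,.
\end{equation}
It is the reciprocal of the continued fraction for $\tan(az)$ in
\cite[4.3.95]{AS}, taken with $a=1/m$ and $\tan z=i/t$.

\begin{lemma}
 \label{lemma:euler}
In the notation \eqref{def:C} and \eqref{def:eta}, there are positive
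real numbers $\beta_0=\beta,\beta_1,\dots,\beta_J$ such that
\[
 \beta_j=C_jq-\frac1{\beta_{j+1}}\quad(0\le j<J)
 \et
 \beta_J\ge3q.
\]
\end{lemma}

\begin{proof}
Put $I_j=[(2j+1)(t-1),\,(2j+1)t]$. The map
\[
 y\longmapsto(2j+1)t-\frac{(j+1)^2-m^{-2}}{y}
\]
is continuous and injective on $I_{j+1}$. It sends this interval into
$I_j$, because $(j+1)^2\le(2j+1)(2j+3)$. So, in each truncation of
\eqref{euler}, the tail starting with $(2j+1)t$ belongs to the compact
interval $I_j$. The convergence of \eqref{euler} then implies that these
tails converge to numbers $y_j\in I_j$, with $y_0=\beta/m$ and
\[
 y_j=(2j+1)t-\frac{(j+1)^2m^2-1}{m^2y_{j+1}}.
\]
Put $\beta_j=me_jy_j$. Multiplying the last equality by $me_j$ gives the
required recurrence. Moreover, since $C_J\ge4$ and $t\ge4$, we have
$\beta_J\ge C_jq(1-1/t)$ for $j=J$, and so $\beta_J\ge3q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cf}}
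All the coefficients $C_jq$ in Lemma \ref{lemma:euler} contain the same
large factor $q$. The folding identity trades this factor for the word
$(1^\ell,2)$. We have
\[
 [0;1^\ell,2,x]=\frac{F_{\ell+2}\,x+F_\ell}{qx+r}.
\]
Here $F_{\ell+2}=q-r$ and, as $\ell$ is even, $F_{\ell+2}\,r-F_\ell\,q=1$.
Therefore
\[
 [0;1^\ell,2,x]=1-\frac rq-\frac1{q(qx+r)}.
\]
Put $x_j=(\beta_j-r)/q$ for $j=0,\dots,J$, so that $x_0=\eta$. For
$j<J$, Lemma \ref{lemma:euler} gives
\[
 x_j=C_j-\frac rq-\frac1{q(qx_{j+1}+r)}
    =[C_j-1;\,1^\ell,\,2,\,x_{j+1}].
\]
The integers $C_j-1$ are positive and $x_J\ge(3q-r)/q>1$. So these
equalities describe the beginning of the regular continued fraction
expansion of $\eta$.

The number $\eta$ has the same degree $d\le m$ as $\theta$. All
conjugates of $\theta$ have absolute value $\theta$. Taking the norm, we
see that $\theta^d\in\bQ$, and so $\theta^{\gcd(d,m)}\in\bQ$. If $d<m$,
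it follows that $(t+1)/(t-1)$ is the $g$-th power of a positive rational
number for some $g\ge2$. As $t$ is even, the integers $t+1$ and $t-1$
are coprime, and so both are $g$-th powers. This is impossible, since
two distinct positive $g$-th powers differ by at least $3$. Thus $d=m$.
\qed

\subsection{Proof of Proposition \ref{prop:measure}}
The argument is that of Mahler \cite{Ma}. Since $H(P)\le t^K$, we need
only finitely many of his approximations, and no estimate for their
coefficients is required. Put $f(z)=(1+z)^{1/m}$.

\begin{lemma}
 \label{lemma:pade}
Let $1\le n<m$ and $k\ge1$. There exist polynomials $A_{l,i}\in\bZ[z]$
$(0\le l,i\le n)$ of degree at most $k$ such that each function
$\sum_{i=0}^nA_{l,i}f^i$ vanishes at $0$ to order at least $(n+1)k$, and
such that $\det(A_{l,i})$ is a non-zero constant multiple of
$z^{(n+1)k}$.
\end{lemma}

\begin{proof}
Put $N=(n+1)k$. For a given $l$, we ask that $\deg A_{l,l}\le k$ and
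that $\deg A_{l,i}<k$ for $i\ne l$. The vanishing condition is then a
system of $N$ homogeneous linear equations with rational coefficients in
$N+1$ unknowns. We choose a non-zero integer solution.

Suppose that $\deg A_{l,l}<k$. Then $\sum_iA_{l,i}f^i$ is a non-trivial
linear combination of the $N$ functions $(1+z)^{j+i/m}$ with $0\le j<k$
and $0\le i\le n$. Their exponents are distinct, because $n<m$. Applying
the powers $0,\dots,N-1$ of the operator $(1+z)\,d/dz$ and setting
$z=0$, we contradict the non-vanishing of a Vandermonde determinant.

Hence $\deg A_{l,l}=k$ for each $l$, and $\det(A_{l,i})$ has degree
exactly $N$. Adding to the first column the other columns multiplied by
$f,\dots,f^n$, we see that this determinant is divisible by $z^N$.
\end{proof}

Let $P$ be as in the proposition and put $H=H(P)$. The implied constants
below depend only on $m$, $n$ and $K$.

Suppose first that $n<m$. Let $k\ge1$ be the least integer with
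$H\le t^{k-1}$. Then $k\le K+1$ and $t^k\le t^2H$. Put $z_0=2/(t-1)$, so
that $f(z_0)=\theta$. The integers $b_{l,i}=(t-1)^kA_{l,i}(z_0)$ form a
non-singular matrix and, for large $t$, they satisfy
\[
 |b_{l,i}|\ll t^k
 \et
 \Big|\sum_{i=0}^nb_{l,i}\theta^i\Big|\ll t^{-nk}.
\]
We can replace one row of this matrix by the coefficients of $P$ in such
a way that the determinant remains a non-zero integer. Adding to the
first column the other columns multiplied by $\theta,\dots,\theta^n$ and
expanding along that column, we obtain
\[
 1\ll|P(\theta)|\,t^{nk}+Ht^{-k}\le|P(\theta)|\,t^{nk}+t^{-1}.
\]
For large $t$, this gives
\begin{equation}
 \label{case:small}
 |P(\theta)|\gg t^{-nk}\ge(t^2H)^{-n}.
\end{equation}

Suppose now that $n\ge m$, and put $g=\lfloor n/m\rfloor$. The relation
$(t-1)\theta^m=t+1$ allows us to write $(t-1)^gP(\theta)=R(\theta)$,
where $R\in\bZ[T]$ has degree at most $m-1$ and height $\ll t^gH$. We
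apply \eqref{case:small} to $R$, with $m-1$ and $K+g+1$ in place of $n$
and $K$. This gives
\[
 |P(\theta)|\gg t^{-g}\big(t^{g+2}H\big)^{-(m-1)}
 =t^{-gm-2(m-1)}H^{-(m-1)}\ge(t^3H)^{-n},
\]
and the proof is complete. \qed

\section{Application to the expansions of algebraic numbers}
\label{sec:applic}

The partial quotients of a real algebraic number of degree at least
three are expected to be unbounded and to follow the Gauss--Kuzmin law.
The next result shows that such behavior may fail to appear for much
longer than the logarithm of the height. Here $H(\eta)$ stands for the
height of the minimal polynomial of $\eta$ over $\bZ$.

\begin{theorem}
 \label{thm:algebraic}
Let $m\ge3$ be an integer.
\begin{itemize}
\item[(i)] For each $A>0$, there exist $B>0$ and infinitely many real
 algebraic numbers $\eta$ of degree $m$ whose first
 $\lfloor A\log H(\eta)\rfloor$ partial quotients are at most $B$.
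\item[(ii)] There exist $c>0$ and infinitely many real algebraic numbers
 $\eta$ of degree $m$ with the following property. For some integer
 \[
 L\ge c\,\frac{(\log H(\eta))^2}{\log\log H(\eta)},
 \]
 all but at most $2\sqrt L$ of the first $L$ partial quotients of $\eta$
 are equal to $1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $J\ge2$. The number $\eta$ of \eqref{def:eta} is a root of
\[
 (t-1)(qT+r+1)^m-(t+1)(qT+r-1)^m.
\]
Since $t=Cq$, we deduce from \eqref{def:C} that
\[
 \log H(\eta)\le c_1(\ell+J\log J),
\]
where $c_1$ depends only on $m$. Theorem \ref{thm:cf} gives the first
$L=J(\ell+2)$ partial quotients of $\eta$. It also shows that distinct
values of $\ell$ give distinct numbers, so that $H(\eta)\to\infty$ as
$\ell\to\infty$.

To get (i), we fix $J>Ac_1$, put $B=\max_jC_j$, and let $\ell$ tend to
infinity. To get (ii), we take $\ell=2\lceil J\log J\rceil$ and let $J$
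tend to infinity. Then $\log H(\eta)\ll J\log J$. As $x^2/\log x$
increases for $x\ge2$, we find that
\[
 \frac{(\log H(\eta))^2}{\log\log H(\eta)}\ll J^2\log J\le L.
\]
Among the first $L$ partial quotients, exactly $2J\le2\sqrt L$ differ
from $1$.
\end{proof}

The bound $B$ that we obtain in (i) grows with $A$. This is the only
reason why Theorem \ref{thm:main} requires a function $\psi$ tending to
infinity rather than a constant. We do not know whether (i) holds, for
some $m\ge3$, with $B$ independent of $A$.

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A.~Stegun,
\emph{Handbook of mathematical functions},
National Bureau of Standards, 1964.

\bibitem{ABa}
B.~Adamczewski and Y.~Bugeaud,
Transcendence measures for continued fractions involving repetitive or
symmetric patterns,
\emph{J.~Eur.~Math.~Soc.} \textbf{12} (2010), 883--914.

\bibitem{ABb}
B.~Adamczewski and Y.~Bugeaud,
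Mesures de transcendance et aspects quantitatifs de la m\'ethode de
Thue--Siegel--Roth--Schmidt,
\emph{Proc.~London Math.~Soc.} \textbf{101} (2010), 1--26.

\bibitem{Ba}
A.~Baker,
Continued fractions of transcendental numbers,
\emph{Mathematika} \textbf{9} (1962), 1--8.

\bibitem{RCB}
R.~C.~Baker,
On approximation with algebraic numbers of bounded degree,
\emph{Mathematika} \textbf{23} (1976), 18--31.

\bibitem{Bua}
Y.~Bugeaud,
\emph{Approximation by algebraic numbers},
Cambridge Tracts in Math. 160, Cambridge University Press, 2004.

\bibitem{Bub}
Y.~Bugeaud,
Continued fractions with low complexity: transcendence measures and
quadratic approximation,
\emph{Compos.~Math.} \textbf{148} (2012), 718--750.

\bibitem{Le}
W.~J.~LeVeque,
On Mahler's $U$-numbers,
\emph{J.~London Math.~Soc.} \textbf{28} (1953), 220--229.

\bibitem{Ma}
K.~Mahler,
Ein Beweis des Thue-Siegelschen Satzes \"uber die Approximation
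algebraischer Zahlen f\"ur binomische Gleichungen,
\emph{Math.~Ann.} \textbf{105} (1931), 267--276.

\bibitem{Mb}
K.~Mahler,
Zur Approximation der Exponentialfunktion und des Logarithmus I,
\emph{J.~Reine Angew.~Math.} \textbf{166} (1932), 118--136.

\bibitem{MF}
M.~Mend\`es France,
Sur les fractions continues limit\'ees,
\emph{Acta Arith.} \textbf{23} (1973), 207--215.

\bibitem{PS}
A.~J.~van der Poorten and J.~Shallit,
Folded continued fractions,
\emph{J.~Number Theory} \textbf{40} (1992), 237--250.

\bibitem{Ro}
D.~Roy,
Approximation to real numbers by cubic algebraic integers I,
\emph{Proc.~London Math.~Soc.} \textbf{88} (2004), 42--62.

\bibitem{RV}
D.~Roy and \'E.~Villani,
On the ring of approximation triples attached to a class of extremal
real numbers,
arXiv preprint, 2008.

\bibitem{Sc}
W.~M.~Schmidt,
$T$-numbers do exist,
in: \emph{Symposia Mathematica IV (Rome, 1968/69)},
Academic Press, 1970, 3--26.

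\end{thebibliography}

\end{document}
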